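\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Regular orbits of irreducible linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite vector space and let $G\le \GL(V)$ be irreducible. We prove that $G$ has a regular orbit on $V$ whenever $|G|\le |V|^{1/2-\epsilon}$, provided that $V$ is not induced from a semilinear module of dimension less than $w_0(\epsilon)$. The exponent $1/2$ is best possible. With a smaller absolute exponent, only modules induced from dimension one need be excluded. We also show that, for some absolute $\eta>0$, every transitive permutation group of degree $n$ and order at most $(1+\eta)^n$ has a regular orbit on subsets.
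\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite vector space. A group $G\le\GL(V)$ has a \emph{regular orbit} on $V$ if some vector has trivial stabiliser. More generally, the \emph{base size} $b(G)$ is the least number of vectors whose stabilisers intersect trivially. Regular orbits were central to the solution of the $k(GV)$-problem. They also account for the affine case of the classification of primitive groups of base size two, since the permutation group $GV$ has base size $b(G)+1$.

Most results on regular orbits concern groups of a prescribed structure. Almost quasisimple groups are treated in \cite{KP} in the coprime case, in \cite{FMOW,FOS} when the layer is sporadic or alternating, and by Lee \cite{Lee1,Lee2} for groups of Lie type in cross characteristic and for $\mathrm{PSL}_n(q)$ in defining characteristic. The last of these papers builds on work of Guralnick and Lawther \cite{GLa}. In these classifications, a regular orbit fails to exist only when $|V|$ is bounded by a small power of $|G|$. It is natural to ask whether this holds for irreducible groups in general, and if so with which power.

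The closest general result is Pyber's base size conjecture. Its affine case was proved by Liebeck and Shalev \cite{LS02} for primitive linear groups, and completed by Duyan, Halasi and Mar\'oti \cite{DHM}. The explicit version of Halasi, Liebeck and Mar\'oti \cite[Theorem 1.1]{HLM} gives
\begin{equation}\label{hlm}
b(G)\le 2\,\frac{\log|G|}{\log|V|}+25
\end{equation}
for irreducible $G$ over a prime field. Because of the additive constant, this gives no regular orbit, however small $G$ may be.

For an irreducible group $G\le\GL_d(q)$, let $w(G)$ be the least $w$ such that $G$ is conjugate to a subgroup of $\GamL_w(q^k)\wr\Sym_n$ with $d=wkn$. The main theorem of this paper is the following.

\begin{theorem}\label{main}
For each $\epsilon>0$ there exists $w_0$ with the following property. If $G\le\GL(V)$ is irreducible, $w(G)\ge w_0$ and $|G|\le|V|^{1/2-\epsilon}$, then $G$ has a regular orbit on $V$.
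\end{theorem}

There is no restriction on the field, on the composition factors of $G$, or on the number of summands that $G$ permutes. For small values of $w(G)$ we have two further results.

\begin{theorem}\label{uniform}
There is an absolute constant $c$ such that if $G\le\GL(V)$ is irreducible and $|G|^c\le|V|$, then either $G$ has a regular orbit on $V$, or $w(G)=1$ and $b(G)=2$.
\end{theorem}

\begin{theorem}\label{many}
There is an absolute constant $c_1$ with the following property. If $G\le\GL(V)$ transitively permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_n$, and $n\ge c_1\log|G|$, then $G$ has a regular orbit on $V$.
\end{theorem}

Combining Theorem \ref{uniform} with \eqref{hlm} gives a form of Pyber's bound with no additive constant.

\begin{corollary}
Let $GV$ be a primitive affine group with $w(G)\ge2$. Then
\[
b(G)\le\left\lceil(25c+2)\frac{\log|G|}{\log|V|}\right\rceil .
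\]
If $|G|^c\le|V|$, then $GV$ has base size two.
\end{corollary}

Applying Theorem \ref{many} to a permutation module over $\F_2$ gives the next corollary. In this range, \cite[Theorem 1.2]{DHM} provides a colouring with trivial stabiliser using $48$ colours, and we reduce this to two.

\begin{corollary}
A transitive permutation group of degree $n$ and order at most $e^{n/c_1}$ has a regular orbit on the subsets of its domain.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The exponent $1/2$ in Theorem \ref{main} is best possible. Let $m\ge6$ be even, let $p>m!$ be prime, and let $G=\mathrm{Sp}_m(p)\times\Alt_m$ act on $V=\F_p^m\otimes\F_p^{m-1}$. Every vector lies in $U\otimes\F_p^{m-1}$ for some hyperplane $U$, and so is fixed by a transvection of $\mathrm{Sp}_m(p)$. Here $|G|=|V|^{1/2+o(1)}$ as $m\to\infty$. Also $w(G)\ge m$, since $\mathrm{Sp}_m(p)$ is perfect, has no proper subgroup of index at most $m^2$, and has no non-trivial module of dimension less than $m$ in characteristic $p$.
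\item We have not been able to remove the second alternative in Theorem \ref{uniform}, although we know of no example. By Theorem \ref{many}, it could only arise for subgroups of $\GamL_1(Q)\wr\Sym_n$ with $Q$ large.
\item The proofs use the classification of finite simple groups, but no computer calculations.
\end{enumerate}
\end{remark}

The usual way to find a regular orbit, as in \cite{Lee2}, is to show that the sizes of the fixed point spaces sum to less than $|V|$. This fails in our setting. Indeed, if $G$ contains all sign changes on the summands of $W^n$, then the proportion of regular vectors is exponentially small in $n$. We use the Lov\'asz local lemma instead. To each $g\ne1$ we attach a set of summands on which $g$ has a short description, and we weigh the length of this description against the probability that $g$ fixes a random vector there. The description uses structure trees and a variant of the linking of simple factors in \cite{BS,DHM}. When the summands are small, we also need an analogue for groups of Rado's theorem on independent transversals. We prove it by iterative rounding, a method of Beck and Fiala \cite{BF} and Jain \cite{Jain}.

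Section \ref{back} contains background material, and Section \ref{tech} develops these two techniques. Theorems \ref{many}, \ref{uniform} and \ref{main} are proved in Sections \ref{pfmany}, \ref{pfuniform} and \ref{pfmain} respectively.

\section{Background}\label{back}

Logarithms are natural unless a base is shown, and simple groups are non-abelian. Recall that a finite simple group $T$ is $2$-generated, and that $|\Aut(T)|=|T|^{1+o(1)}$ as $|T|\to\infty$. We say that a primitive permutation group of degree $m$ has \emph{low motion} if some non-identity element moves fewer than $m/3$ points.

\begin{proposition}\label{known}
\begin{enumerate}
\item {\rm\cite[Theorem 1.1]{LS01}} There is a constant $c_0\ge1$ such that, if $X$ is a normal subset of a finite simple group $T$ and $|X|>1$, then $X^k=T$ for all $k\ge c_0\log|T|/\log|X|$.
\item {\rm\cite[Theorem 2]{LSa}} A primitive group $P$ of low motion satisfies $(\Alt_a)^r\le P\le\Sym_a\wr\Sym_r$, acting on $r$-tuples of $k$-subsets of an $a$-set, where $a\ge5$ and $k\le a/2$.
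\item {\rm\cite[Corollary 1.1]{Mar}} A primitive group of degree $m$ not containing $\Alt_m$ has order less than $50m^{\sqrt m}$.
\item {\rm\cite[Theorem 1.2]{DHM}} If $P$ is transitive of degree $n$, then some colouring of the points with at most $48|P|^{1/n}$ colours has trivial stabiliser.
\end{enumerate}
\end{proposition}

\begin{lemma}[Local lemma, {\cite[Lemma 5.1.1]{AS}}]\label{lll}
Take finitely many events $A$, each determined by a subset $I(A)$ of a family of independent random variables. Suppose there are $x_A\in[0,1)$ with
\[
\Pr(A)\le x_A\prod_{I(A')\cap I(A)\ne\emptyset}(1-x_{A'})
\]
for all $A$. Then with positive probability none of the events occurs.
\end{lemma}

A \emph{length function} on a group is a function $\delta$ with values in $[0,\frac12]$ that is invariant under conjugation and inversion, and satisfies $\delta(1)=0$ and $\delta(xy)\le\delta(x)+\delta(y)$. Note that $\delta([x,y])\le2\delta(x)$. For $y\in\GL(M)$, let $\nu(y)$ be the least rank of $y-\lambda$, where $\lambda$ runs over the algebraic closure of the field. Then
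\[
\delta(y)=\min\{\tfrac12,\ \nu(y)/\dim M\}
\]
is a length function on $\mathrm{PGL}(M)$. We extend it to $\mathrm{P}\GamL(M)$ by giving non-linear elements length $\frac12$.

\begin{lemma}\label{tensor}
\begin{enumerate}
\item We have $\delta(y\otimes z)\ge\delta(y)$.
\item If $y$ acts on $M^{\otimes k}$, $k\ge2$, and permutes the factors cyclically, then $\delta(y)\ge\frac12(1-1/\dim M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $z$ in triangular form. In (ii), $y$ is conjugate over the algebraic closure to the product of the cyclic shift and $z\otimes1\otimes\dots\otimes1$ with $z$ triangular. Order the standard basis by the sum of the indices. Then $y$ is block triangular with monomial diagonal blocks. So the dimension of an eigenspace is at most the number of orbits of the shift on the basis, which is at most $(m^k+m)/2$ for $m=\dim M$.
\end{proof}

\subsection{Primitive linear groups}\label{prim}
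Let $X\le\GL(W)$ be primitive over $\F_q$. Let $F\supseteq\F_q$ be maximal among the subfields of $\mathrm{End}(W)$ normalised by $X$. Put $Q=|F|$ and $w=\dim_FW$, and assume that $w\ge2$. Let $L\le\mathrm{P}\GamL_w(F)$ be the group induced by $X$ on the $N=(Q^w-1)/(Q-1)$ projective points. Let $S_1,\dots,S_t$ be the images in $L$ of the components of $X$, and let $Z$ be the centraliser in $L$ of their product. The structural facts below are standard; compare \cite{LS02}.

\begin{proposition}\label{primprop}
\begin{enumerate}
\item The $S_j$ are simple, and $W=M_0\otimes M_1\otimes\dots\otimes M_t$ over $F$, where the $j$th component acts only on $M_j$ and is absolutely irreducible there.
\item If $1\ne x\in L$ then $w\delta(x)\ge2^{t-3}$. If $1\ne x\in Z$ then $\delta(x)\ge\frac14$.
\item We have $\log|Z|=o(\log N)$ as $N\to\infty$.
\item Each $S_j$ has an element $s$ such that $\delta(x)=\frac12$ for all $x\in L$ acting on $S_j$ as $s$.
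\item The proportion of points fixed by $x\in L$ is at most $N^{-\delta(x)/3}$ if $N\ge8$. For each $\theta>0$, it is at most $N^{-(1-\theta)\delta(x)}$ once $w$ is large enough.
\end{enumerate}
\end{proposition}

\begin{proof}
We may adjoin $F^\times$ to $X$. Put $X_0=C_X(F)$. If $F^\times\le Y\le X_0$ and $Y\trianglelefteq X$, then $W$ is a homogeneous $Y$-module. So $Y$ spans a simple algebra, whose centre is $F$ by maximality. Taking $Y$ to be generated by $F^\times$ and the components gives (i). Also, the only abelian such $Y$ is $F^\times$. Hence the Fitting subgroup $E$ of $X_0$ has centre $F^\times$ and class at most $2$. Coset representatives of $F^\times$ in $E$ afford distinct characters of $E$ under conjugation, so they are linearly independent and $|E:F^\times|\le w^2$.

The generalised Fitting subgroup of $X_0$ contains its centraliser, so the linear elements of $Z$ act faithfully on $E$. They centralise $F^\times$, and therefore $\log|Z|=O(\log^2w+\log\log_2Q)$. This proves (iii).

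If $[x,y]$ is a non-trivial scalar, then $y$ fixes no eigenspace of $x$, and so $\delta(x)=\frac12$. This applies to each non-scalar element of $E$. A linear element $1\ne x\in Z$ has a non-trivial commutator with some element of $E$. Whether or not this commutator is scalar, we get $\delta(x)\ge\frac14$. A linear element $x\notin Z$ has a non-scalar commutator $y$ with an element of some component. Now $y$ acts on at most two of the $M_j$, so $\nu(y)\ge2^{t-2}$. As $w\ge2^t$, part (ii) follows.

Two generators of $S_j$ have no common eigenvector on $M_j$, so one of them has length $\frac12$ there. Lemma \ref{tensor}(i) now gives (iv).

For (v), first let $x\ne1$ be linear, and put $v=w\delta(x)\ge1$. The eigenspaces of $x$ have dimension at most $w-v$. By convexity, the proportion of fixed points is at most $Q^{-v}(1+Q^{2v-w})$, and the second factor can be omitted if $Q=2$. That factor is at most $2\le Q^{2v/3}$ if $Q\ge3$. It is also at most $Q^{\theta v}$ for large $w$, as one sees by treating $v\le w/4$ and $v>w/4$ separately. Since $N\le Q^w$, both bounds follow.

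Now let $x$ induce a field automorphism of order $k>1$, with fixed field $F_0$. By Hilbert's Theorem 90, the fixed points of $x$ in an $f$-dimensional eigenspace of $x^k$ come from an $F_0$-space of dimension at most $f$. So $x$ fixes at most $(|F_0|^w-1)/(|F_0|-1)\le2N^{1/2}$ points, which suffices.
\end{proof}

\section{Techniques}\label{tech}

\subsection{Governing factors}\label{gov}
Let $H$ be a permutation group on a disjoint union $\Omega_1\cup\dots\cup\Omega_n$ of finite sets, permuting the $\Omega_i$ transitively. We call $1,\dots,n$ the \emph{sites}. Fix a maximal chain of block systems on the sites. Its blocks are the \emph{nodes} of a tree, with the sites at level $0$. We regard the points of $\Omega_i$ as the children of the site $i$, but not as nodes. For a node $B$, let $L_B$ be the group induced by the stabiliser $H_B$ on the children of $B$.

We attach \emph{local factors} to the nodes. At the sites, we suppose we are given an $H$-invariant family consisting of $t\ge0$ simple subnormal subgroups of each $L_i$. At any other node, $L_B$ is primitive. If it has low motion then its local factors are the groups $\Alt_a$ in Proposition \ref{known}(ii), and otherwise it has none. Let $t_B$ be the number of local factors at $B$, and let $Z_B$ be the centraliser in $L_B$ of their product.

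A local factor need not be a composition factor of $H$, but we can tie it to one. Fix a chief series of $H$, and let $\mathcal T$ be the set of simple direct factors of its non-abelian chief factors. Each $g\in H$ induces isomorphisms $g_T\colon T\to T^g$ for $T\in\mathcal T$. Let $C(T)$ be the group of those $g$ for which $g_T$ is the identity map of $T$.

Let $S$ be a local factor at $B$. There is a unique factor $R/R_0$ of the series such that $S$ lies in the image of $R_B$ in $L_B$, but not in that of $(R_0)_B$. This factor is non-abelian, because $S$ is perfect. We say that a simple factor $T$ of $R/R_0$ \emph{governs} $S$ if $R_B\cap C(T)$ centralises $S$. This relation is $H$-invariant. Let $J_T$ be the union of the nodes having a local factor governed by $T$, and discard from $\mathcal T$ those $T$ with $J_T=\emptyset$. For a site $i$, let $T_i\le T$ be the group of inner automorphisms of $T$ induced by elements of $H_i$.

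\begin{lemma}\label{govlem}
Every local factor has a governor. Suppose that $T$ governs $S$ at $B$, and that $S$ has $\gamma$ governors.
\begin{enumerate}
\item The group $H_B\cap C(T)$ centralises $S$.
\item We have $|J_T|\ge|S|^{\gamma-1}|B|$.
\item If $T_i=T$ for some $i\in B$, then $B$ is the site $i$, and $S$ is the only local factor there governed by $T$. Moreover, there is an isomorphism $T\to S$ commuting with $N_H(T)\cap H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subnormal subgroup of $L_B$ either contains or centralises $S$. As $T$ runs over the factors of $R/R_0$, the groups $R_B\cap C(T)$ are normal in $R_B$ and intersect in $(R_0)_B$. If all their images contained $S$, so would the image of their iterated commutator, which lies in $(R_0)_B$. Hence a governor exists.

(i) Let $h\in H_B\cap C(T)$, and let $x\in R_B$ map to $1\ne s\in S$. Then $[x,h]\in R_B\cap C(T)$, so $s^{-1}s^h$ centralises $S$. This forces $S^h=S$ and $s^h=s$.

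(ii) Let $T'\ne T$ be another governor. The product of $R_B\cap C(T)$ and $R_B\cap C(T')$ centralises $S$, and so has index at least $|S|$ in $R_B$. Thus $R_B\cap C(T)$ projects to a subgroup of index at least $|S|$ in $T'$. It follows that the projection of $R_B$ to the product of the governors has index at least $|S|^{\gamma-1}$. So $B$ has at least this many images under $R$, and they all lie in $J_T$.

(iii) Let $D$ consist of the elements of $H_B$ inducing inner automorphisms of $T$, and put $C=H_B\cap C(T)$. Then $D/C\cong T$ and $D=D_iC$. Use bars for images in $L_B$. As $S\le\overline{R_B}\le\overline D$, part (i) gives $\overline D=S\times\overline C$. This yields the isomorphism and the uniqueness of $S$. It also shows that $D_i$ induces every inner automorphism of $S$. A point stabiliser in Proposition \ref{known}(ii) does not do so, and hence $B$ is a site.
\end{proof}

For each site $i$ we have
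\begin{equation}\label{sums}
\sum_{T:\,i\in J_T}\frac{\log|T|}{|J_T|}\le\frac{\log|H|}{n}
\qquad\text{and}\qquad
\sum_{T:\,i\in J_T}|J_T|^{-1/3}\le t+O(1).
\end{equation}
Indeed, the first sum is independent of $i$, and its total over all sites is at most $\log|H|$. By Lemma \ref{govlem}(ii), the second is at most $\sum_{B\ni i}t_B|B|^{-1/3}$. Here $|B|$ at least doubles from one level to the next, and $t_B\le\log_2|B|$ above level $0$.

A \emph{weighting} is a family of functions $u_i\colon H\to[0,\frac12]$ such that $u_i(1)=0$, $u_i(g)=\frac12$ if $g$ moves $i$, and otherwise $u_i(g)$ depends only on the image of $g$ in $L_i$. For example, a length function on $L_1$ gives a weighting by transport to the other sites. For an isomorphism $\varphi\colon T\to T'$ induced by an element of $H$, put
\[
u_i(\varphi)=\min\{u_i(h)\mid h_T=\varphi\},\qquad u(\varphi)=\sum_{i\in J_T}u_i(\varphi).
\]
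Only isomorphisms induced by $H$ are considered below. We say that $T$ is \emph{$\kappa$-controlled} if
\begin{itemize}
\item $u(\varphi)\ge\kappa|J_T|$ whenever $T'\ne T$, and
\item for each $r\ge0$, at most $|T|^{r/(\kappa|J_T|)}$ automorphisms of $T$ have $u(\varphi)\le r$.
\end{itemize}
A number $\pi_T>0$ is a \emph{$\sigma$-price} for $T$ if, for every $T'$,
\[
\sum_{\varphi\colon T\to T',\ \varphi\ne\mathrm{id}}e^{-\pi_Tu(\varphi)}\le\sigma.
\]

\begin{lemma}\label{control}
\begin{enumerate}
\item There is an absolute constant $\kappa_1>0$ with the following property. Suppose the weighting comes from a length function, and that for at least half of the sites $i\in J_T$, the function $u_i$ takes the value $\frac12$ on an inner automorphism of $T$. Then $T$ is $\kappa_1$-controlled.
\item If $T$ is $\kappa$-controlled, then $C\log|T|/|J_T|$ is a $\sigma$-price for $T$, where $C$ depends only on $\kappa$ and $\sigma$.
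\end{enumerate}
\end{lemma}

The condition on $u_i$ in (i) holds whenever $T_i\ne T$. By Lemma \ref{govlem}(iii), it holds for all $i\in J_T$ if the length function has the property in Proposition \ref{primprop}(iv).

\begin{proof}
(i) Each $u_i$ is subadditive on $H$, and hence on the automorphisms of $T$. So its mean on $T$ is at least half its maximum. Therefore some $s\in T$ has $u(s)\ge|J_T|/8$. Note that $u$ is subadditive, and invariant under inversion and conjugation.

Let $X=\{x\in T\mid u(x)\le2r\}$. An automorphism $\varphi$ with $u(\varphi)\le r$ is determined by its commutators with two generators of $T$, and these lie in $X$. So there are at most $|X|^2$ such automorphisms. If $|X|>1$, then Proposition \ref{known}(i) gives $|J_T|/8\le4c_0r\log|T|/\log|X|$. This proves the required count.

Now let $\varphi\colon T\to T'\ne T$, and let $x$ be a lift of $s$ to the relevant term of the chief series. Then $x$ centralises $T'$. If $h$ and $h'$ induce $\varphi$, then $x^{-1}h'xh^{-1}$ induces $s^{-1}$ on $T$. Hence $u_i(s)\le u_j(\varphi)+u_i(\varphi)$, where $j^x=i$. Summing over $J_T$ gives $u(\varphi)\ge|J_T|/16$.

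(ii) List the automorphisms by increasing value of $u$, starting with the identity. The $j$th contributes at most $j^{-C\kappa}$ to the sum. If $T'\ne T$, there are at most $|T|^2$ terms, each at most $|T|^{-C\kappa}$. So any sufficiently large $C$ will do.
\end{proof}

\subsection{A criterion for a regular orbit}
The group $H$ acts on $\prod_i\Omega_i$. The following proposition is our main tool.

\begin{proposition}\label{criterion}
For all $\kappa,\epsilon\in(0,\frac12]$ there exists $\sigma>0$ with the following property. Let $\Lambda\ge1/\sigma$, let $(u_i)$ be a weighting, and let $\omega_i\in\Omega_i$ be independent random points. Suppose that the following hold.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item Each value of $\omega_i$ has probability at most $e^{-\Lambda}$, and each $g\in H_i$ fixes $\omega_i$ with probability at most $e^{-\Lambda u_i(g)}$.
\item Each $g\ne1$ has $u_i(g)>0$ for some $i$. Whenever $u_i(g)>0$, we have $\Lambda u_i(g)\ge\kappa2^t$.
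\item We have $|Z_i|\le e^{\sigma\Lambda}$, and each coset of $Z_i$ in $L_i$ contains at most one element with $u_i<\kappa$.
\item Each $T\in\mathcal T$ is $\kappa$-controlled and has a $\sigma$-price $\pi_T$, where $\sum_{T:\,i\in J_T}\pi_T\le(1-\epsilon)\Lambda$ for all $i$.
\end{enumerate}
Then with positive probability $(\omega_1,\dots,\omega_n)$ has trivial stabiliser in $H$.
\end{proposition}

\begin{proof}
Put $\eta=\epsilon\kappa/52$. Implied constants depend only on $\kappa$ and $\epsilon$. Choose a governor $T(S)$ for each local factor $S$.

\smallskip\noindent\emph{Step 1: describing an element.}
Let $g\ne1$, and let $i_0$ be a site with $u_{i_0}(g)>0$. We ask a sequence of questions about $g$, each determined by the earlier answers. The possible answers to a question are given masses with sum at most $1$, and an answer of mass $\mu$ has \emph{cost} $\log(1/\mu)$. Consequently, for fixed $i_0$, the sum of $e^{-\text{total cost}}$ over all complete sequences of answers is at most $1$.

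We keep a list $I$ of sites, initially $\{i_0\}$. To \emph{examine} a node $B$ whose image $B^g$ is known, we ask the following questions.
\begin{enumerate}[label={\rm(Q\arabic*)}]
\item Consider the factors $T=T(S)$, with $S$ at $B$, for which (Q2) has not yet been asked. For which of them is $g\notin C(T)$? The answer ``none'' has mass $1-\eta$, and every other answer has mass $\eta2^{-t_B}$.
\item For each $T=T(S)$ so found, what is $\varphi=g_T$? If $S$ has $\gamma$ governors then so does $S^g$, so there are at most $t_B\gamma$ possibilities for $T^g$. The answer $\varphi$ has mass $(2\sigma)^{-1}e^{-\pi_Tu(\varphi)}$, further divided by $t_B\gamma$ if $T^g\ne T$. We add to $I$ all sites $i\in J_T$ with $u_i(\varphi)>0$.
\item How does $g$ map the children of $B$ to those of $B^g$? We now know $g_{T(S)}$ for every $S$ at $B$. So by Lemma \ref{govlem}(i), any two possible answers differ by an element of $Z_B$. If $B$ is not a site, each answer has mass $1/|Z_B|$. If $B$ is a site $i$, the answer with $u_i<\kappa$ has mass $1-\eta$ if it exists, and the others have mass $\eta/|Z_i|$.
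\end{enumerate}
While $I$ contains an unexamined site, take the least such site $i$ and ask:
\begin{enumerate}[label={\rm(Q0)}]
\item What is the level $j$ of the lowest node $B\ni i$ fixed by $g$? The answer $0$ has mass $1-\eta$, and an answer $j\ge1$ has mass $\eta2^{-j}$.
\end{enumerate}
Then examine $B$. If $j\ge1$, also examine, from the top down, all nodes contained in the children of $B$ that $g$ moves, and add their sites to $I$. No node is examined twice.

Let $I=I(g,i_0)$ be the final list. It is the set of examined sites, it is $g$-invariant, and $u_i(g)>0$ for all $i\in I$. The answers determine $I$ and the restriction $g_I$ of $g$ to $\bigcup_{i\in I}\Omega_i$. Put $u=\sum_{i\in I}u_i(g)$. By (C2),
\begin{equation}\label{size}
2^t|I|\le\Lambda u/\kappa,\qquad 2^t\le\Lambda/\kappa.
\end{equation}

\smallskip\noindent\emph{Step 2: the total cost is at most $(1-\epsilon/2)\Lambda u$.}
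Each examined node above level $0$ has at least two examined children. So there are at most $2|I|$ examined nodes. Since $I$ has at most $2u$ moved sites, at most $4u$ examined nodes are moved.

The answers of mass $1-\eta$ cost at most $2\eta$ each, and there are at most three for each examined node. Their total is at most $12\eta\Lambda u/\kappa$. We now bound the other answers.

An answer $j\ge1$ to (Q0) costs $O(j)$, and leads to the examination of at least $2^j$ moved sites. The total is $O(u)$.

If $\sigma$ is small enough, an answer to (Q1) costs at most $\eta2^{t_B}+\log(1/(2\sigma))$. The second term is cancelled by the factor $(2\sigma)^{-1}$ in the answer to (Q2) that follows. The first term sums over the sites to at most $\eta\Lambda u/\kappa$. At any other node with $t_B>0$, Proposition \ref{known}(ii) shows that $g$ moves at least $2^{t_B}$ children, so these nodes contribute $O(u)$.

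In (Q2), every site with $u_i(g_T)>0$ is added to $I$, and $u_i(g_T)\le u_i(g)$. Summing over the factors $T$ for which (Q2) is asked, we get
\[
\sum_T\pi_Tu(g_T)\le\sum_{i\in I}u_i(g)\sum_{T:\,i\in J_T}\pi_T\le(1-\epsilon)\Lambda u.
\]
If $T^g\ne T$ there is a further cost $\log(t_B\gamma)$. This is $O((t+1)|J_T|^{2/3})$ by Lemma \ref{govlem}(ii), and hence $O((t+1)|J_T|^{-1/3}u(g_T))$ because $T$ is controlled. By \eqref{sums}, these costs sum to $O((t+1)^2u)$.

At a site $i$, the remaining answers to (Q3) have $u_i(g)\ge\kappa$ and cost at most $\sigma\Lambda+O(1)$. Their total is at most $\sigma\Lambda u/\kappa+O(u)$. At a higher node of low motion, $Z_B=1$ and the cost is zero. At any other higher node, with $m$ children, $g$ moves at least $m/3$ children, and $\log|Z_B|=O(m)$ by Proposition \ref{known}(iii). These nodes contribute $O(u)$.

Altogether, the cost is at most
\[
\bigl(1-\epsilon+13\eta/\kappa+\sigma/\kappa\bigr)\Lambda u+O((t+1)^2u).
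\]
As $13\eta/\kappa=\epsilon/4$ and $\Lambda\ge1/\sigma$, the claim follows from \eqref{size} when $\sigma$ is small.

We also have $\Lambda u\ge\log(1/\sigma)$. This is clear for small $\sigma$ if $u\ge\kappa$. Otherwise $g$ fixes $i_0$, and by (C3) its image does not lie in $Z_{i_0}$. So (Q2) is asked for some $T$, and then $\Lambda u\ge\pi_Tu(g_T)\ge\log(1/\sigma)$.

\smallskip\noindent\emph{Step 3: the local lemma.}
The set $I(g,i_0)$ is the closure of $\{i_0\}$ under rules that depend only on $g$, and not on the order of the questions. Hence $I(g,j)\subseteq I(g,i_0)$ for all $j\in I(g,i_0)$. For each $g\ne1$, choose $i_0$ so that $I=I(g,i_0)$ is minimal. Then $I=I(g,j)$ for every $j\in I$.

For each distinct pair $(I,g_I)$ obtained in this way, let $A$ be the event that $g_I$ fixes $(\omega_i)_{i\in I}$. Write $I(A)=I$, and $u_A$ for the corresponding value of $u$. If none of these events occurs, then the stabiliser is trivial. A cycle of $g$ on $k\ge2$ sites is compatible with the $\omega_i$ with probability at most $e^{-\Lambda(k-1)}\le e^{-\Lambda k/2}$. So (C1) gives $\Pr(A)\le e^{-\Lambda u_A}$.

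Fix a site $j$. Distinct events with $j\in I(A)$ give distinct sequences of answers starting from $j$. So by Step 2,
\[
\sum_{A:\,j\in I(A)}e^{-(1-\epsilon/2)\Lambda u_A}\le1.
\]
Put $x_A=e^{-(1-\epsilon/4)\Lambda u_A}$. Then $\sum_{A:\,j\in I(A)}x_A\le\sigma^{\epsilon/4}\le\epsilon\kappa/8$ for small $\sigma$. Using \eqref{size}, we obtain
\[
\prod_{I(A')\cap I(A)\ne\emptyset}(1-x_{A'})\ge e^{-\epsilon\kappa|I(A)|/4}\ge e^{-\epsilon\Lambda u_A/4}.
\]
Lemma \ref{lll} now applies.
\end{proof}

\subsection{Sparse bases}
The next result finds a base that uses at most one vector from each summand, and that is sparse on a prescribed family of sets of summands.

\begin{proposition}\label{rounding}
Let $G\le\GL(V)$ transitively permute the summands of $V=V_1\oplus\dots\oplus V_n$, with kernel $K$. Let $0<\lambda<\frac14$, and suppose that $\log_2|K|\le\lambda n$. Let $X_i\subseteq V_i\setminus\{0\}$ be such that each element of $K$ fixing $X_i$ pointwise is trivial on $V_i$. Let $\mathcal D$ be a family of subsets of $\{1,\dots,n\}$ with $\sum_{D\ni i}1/|D|\le\lambda$ for all $i$. Then $K$ has a base $\{x_i\mid i\in Y\}$ with $x_i\in X_i$, such that $|Y\cap D|\le8\lambda|D|$ for all $D\in\mathcal D$.
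\end{proposition}

\begin{proof}
Write $X_D=\bigcup_{i\in D}X_i$. For $S\le K$, let $\supp S$ be the set of vectors in $\bigcup_iX_i$ moved by $S$. For a function $y$ on these vectors, $y(E)$ denotes the sum of its values on $E$. We first find $y\ge0$ with
\begin{equation}\label{cover}
y(\supp S)\ge\log_2|S|
\end{equation}
for all $S\le K$, and with $y(X_i)\le\lambda$ for all $i$.

Order the summands, and list the vectors of the $X_i$ one summand at a time. Form the chain of pointwise stabilisers in $K$, and let $y(x)$ be $\log_2$ of the index at $x$. Intersecting the chain with $S$ gives \eqref{cover}. The number $y(X_i)$ is $\log_2$ of an index between pointwise stabilisers of sums of summands, so it does not depend on the choice of the sets $X_j$. Now average $y$ over the images of the ordering under $G$. Since $K\trianglelefteq G$, this makes $y(X_i)=n^{-1}\log_2|K|$ for all $i$.

We round $y$ in stages. We maintain a set $\Sigma$ of chosen vectors, initially empty, and a set $E$ of live vectors, initially $\bigcup_i X_i$. The function $y\ge0$ is supported on $E$ and satisfies \eqref{cover} for all $S\le K_{(\Sigma)}$. It also satisfies those of the bounds
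\[
y(X_i)\le\lambda,\qquad y(X_D)\le\lambda|D|-\tfrac14|\Sigma\cap X_D|
\]
that have not been dropped. At each stage, replace $y$ by a vertex of this polyhedron in $\mathbb R^E$, and perform one of the following operations.
\begin{enumerate}[label={\rm(\alph*)}]
\item Remove from $E$ a vector with $y(x)=0$.
\item Move from $E$ to $\Sigma$ a vector with $y(x)\ge\frac14$.
\item Drop the bound for $i$ if $|E\cap X_i|\le1$, or that for $D$ if $|E\cap X_D|\le4\lambda|D|$.
\end{enumerate}
After each operation, the restriction of $y$ to $E$ is feasible. We claim that some operation is available whenever $E\ne\emptyset$.

Suppose not, so that $0<y<\frac14$ on $E$. Call $S\le K_{(\Sigma)}$ \emph{tight} if equality holds in \eqref{cover}. For any $S$ and $S'$ we have $|\langle S,S'\rangle||S\cap S'|\ge|S||S'|$, and
\[
\supp\langle S,S'\rangle=\supp S\cup\supp S',\qquad\supp(S\cap S')\subseteq\supp S\cap\supp S'.
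\]
If $S$ and $S'$ are tight, it follows that $\langle S,S'\rangle$ and $S\cap S'$ are tight, and that the inclusion is an equality on $E$. So the sets $E\cap\supp S$, with $S$ tight, are closed under union and intersection. Their characteristic vectors are therefore spanned by those of a maximal chain $\emptyset=E_0\subset\dots\subset E_k$ of such sets. By taking joins, we may represent this chain by a strictly increasing chain of tight subgroups. Hence $k\le y(E)<|E|/4$.

As (c) is unavailable, at most $|E|/2$ bounds of the first kind remain. The number of the second kind is at most $\sum_D|E\cap X_D|/(4\lambda|D|)\le|E|/4$. So fewer than $|E|$ independent constraints are tight at the vertex $y$. This contradiction proves the claim.

We thus reach $E=\emptyset$, and then \eqref{cover} gives $K_{(\Sigma)}=1$. Drop any remaining bounds. Since $\lambda<\frac14$, a vector of $X_i$ can be chosen only after the bound for $i$ is dropped, so $|\Sigma\cap X_i|\le1$. At most $4\lambda|D|$ vectors of $X_D$ are chosen before the bound for $D$ is dropped, and at most $4\lambda|D|$ afterwards.
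\end{proof}

\section{Proof of Theorem \ref{many}: many summands}\label{pfmany}

We may assume that $G\ne1$. We shall fix a large absolute constant $m_0$, and then take $c_1$ large in terms of $m_0$. In particular $n\ge100$. Take a maximal chain of block systems on $\{1,\dots,n\}$, and let $b$ be the least block size in the chain with $b\ge100$.

\subsection{Blocks of bounded size}
Suppose that $b\le100m_0$. By Proposition \ref{known}(iv), we can colour the blocks of size $b$ with colours in $\{1,\dots,99\}$, so that only the kernel $K$ of the action on these blocks preserves the colouring. If $B$ has colour $j$, let $X_B$ be the set of vectors in $\bigoplus_{i\in B}V_i$ with exactly $j$ non-zero components. Since $0<j<b$, an element fixing $X_B$ pointwise fixes each summand in $B$, and is then trivial on it.

Apply Proposition \ref{rounding} to the decomposition given by the blocks, with $\mathcal D$ empty. We obtain vectors $x_B\in X_B$, one for each block, whose sum has trivial stabiliser in $K$. The stabiliser of this sum in $G$ preserves the colouring, and so is trivial.

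\subsection{Large minimal blocks}
Now suppose that $b>100m_0$. We merge the summands in each block of the preceding system, which divides $n$ by less than $100$. Let $H$ be the group induced on the new summands, and $K$ the kernel. Then $H$ has a system of blocks $B$ of size $m>m_0$, with primitive induced groups $L_B$.

We apply Section \ref{gov} with these blocks as the sites, and with $\Omega_B$ the power set of $B$. The local factors at $B$ are the groups $\Alt_a$ if $L_B$ has low motion, and there are none otherwise. In the notation of Proposition \ref{known}(ii), there are three cases. In each we define a length function $\delta$ on $L_B$, and a family $\mathcal D$ that includes all the blocks.

\begin{enumerate}[label={\rm(\alph*)}]
\item \emph{$L_B$ does not have low motion.} Let $\delta(x)=\frac12$ for $x\ne1$, and let $\mathcal D$ consist of the blocks.
\item \emph{$L_B$ has low motion and $kr\ge2$.} Here $L_B$ acts on $r$ alphabets of $a$ letters, and a point of $B$ consists of $k$ letters from each. Let $2\delta(x)$ be the largest proportion of an alphabet moved by $x$. The \emph{star} of a letter is the set of points containing it, and has size $km/a\ge\sqrt m$. We add all stars to $\mathcal D$. Each point lies in $kr\le\log_2m$ of them.
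\item \emph{$L_B\ge\Alt(B)$.} Let $\delta(x)=|\supp x|/(2m)$. For $T\in\mathcal T$ put $J_T'=\{B\in J_T\mid T_B=T\}$, and call $T$ \emph{linked} if $|J_T'|\ge|J_T|/2$. In this case $T\cong\Alt_m$, and Lemma \ref{govlem}(iii) identifies each $B\in J'_T$ with the natural $T$-set. For each linked $T$ and each point of this $T$-set, we add to $\mathcal D$ the set of the $|J_T'|$ corresponding indices.
\end{enumerate}
In every case $\delta$ has the property in Proposition \ref{primprop}(iv). So all $T$ are $\kappa_1$-controlled for the weighting given by $\delta$.

Let $\zeta=\min\{\frac1{10},\kappa_1\}$ and $\lambda=\zeta/8$. The sum $\sum_{D\ni i}1/|D|$ is at most $1/m+m^{-1/2}\log_2m$ in cases (a) and (b). In case (c) we have $\log|T|\ge m$ for linked $T$, so \eqref{sums} bounds it by $1/m+2n^{-1}\log|H|$. Thus Proposition \ref{rounding} applies with $X_i=V_i\setminus\{0\}$. It gives a base $\{x_i\mid i\in Y\}$ for $K$ with $|Y\cap D|\le\zeta|D|$ for all $D\in\mathcal D$.

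It suffices to find a set $Y'$, disjoint from $Y$, with trivial stabiliser in $H$. For then we take a vector whose components are the $x_i$ on $Y$, and whose zero components are exactly those in $Y'$. Its stabiliser lies in $K$, and so is trivial.

Let $\omega_B$ be a uniformly random subset of $B\setminus Y$. Put
\[
\Lambda=m/2,\qquad u_B(x)=|\supp x\setminus Y|/(2m)\quad(x\in L_B).
\]
We check the hypotheses of Proposition \ref{criterion}, with $\epsilon=\frac12$ and an absolute constant $\kappa$. A non-trivial cycle of $x$ with $j$ points outside $Y$ is contained in or disjoint from $\omega_B$ with probability at most $2^{-j/2}$. Also $|B\setminus Y|\ge9m/10$. This gives (C1).

In case (a), $u_B(x)\ge\frac1{10}$ for all $x\ne1$, so $u_B\ge\delta/5$.

In case (b), suppose that $x$ moves a letter $\alpha$. At least half of the points in the star of $\alpha$ do not contain $\alpha^x$, and these are moved by $x$. So at least a quarter of the star lies in $\supp x\setminus Y$. We sum this over the moved letters of one alphabet, counting each point at most $k$ times, and obtain $u_B\ge\delta/4$. In particular $\Lambda u_B(x)\ge m/(8a)\ge2^r/16$ for $x\ne1$.

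Thus all $T$ are $\kappa_1/5$-controlled in cases (a) and (b).

In case (c), $u_B\ge\delta-\zeta/2$, so $u(\varphi)\ge\kappa_1|J_T|/2$ for $\varphi\colon T\to T'\ne T$. If $T$ is not linked, we apply Lemma \ref{control}(i) to the zero length function, whose weighting is bounded above by $(u_B)$. If $T$ is linked and $\varphi\in\Aut(T)=\Sym_m$, then the choice of $\mathcal D$ gives
\[
u(\varphi)\ge\frac{(1-\zeta)|J_T'|\,|\supp\varphi|}{2m}\ge\frac{|J_T|\,|\supp\varphi|}{5m}.
\]
At most $m^j\le|T|^{2j/m}$ permutations move $j$ or fewer points. So again all $T$ are controlled, with an absolute constant.

Condition (C2) now follows. In case (c), note that $u_B(x)>0$ implies $\Lambda u_B(x)\ge\frac14$. Also, an element $g\ne1$ fixing all blocks has $g_T\ne\mathrm{id}$ for some $T$ by Lemma \ref{govlem}(i), and then $u(g_T)>0$.

For (C3), we have $Z_B=1$ in cases (b) and (c). In case (a), $|Z_B|<50m^{\sqrt m}$ and only the identity has $u_B<\frac1{10}$. We choose $m_0$ so that $\Lambda\ge1/\sigma$ and $|Z_B|\le e^{\sigma\Lambda}$. Finally, by Lemma \ref{control}(ii) and \eqref{sums}, the prices at a site sum to at most $Cmn^{-1}\log|H|$. This is at most $\Lambda/2$ when $c_1$ is large, which gives (C4).

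So some outcome $Y'=\bigcup_B\omega_B$ has trivial stabiliser, and Theorem \ref{many} is proved. \qed

\section{Proof of Theorem \ref{uniform}: passing to projective space}\label{pfuniform}

Let $G$ be irreducible. Write $V=W_1\oplus\dots\oplus W_n$, where $G$ permutes the summands transitively and the stabiliser of $W=W_1$ induces a primitive group on $W$. Define $F$, $Q$ and $w$ as in Section \ref{prim}, and transport the $F$-structure to the other summands. Then $w\ge w(G)$.

Suppose first that $w\ge2$. Let $\Omega_i$ be the set of projective points of $W_i$, and let $H$ be the group induced by $G$ on their union. The kernel of $G\to H$ acts by a scalar on each $W_i$, so none of its non-identity elements fixes a vector with all components non-zero. Therefore $G$ has a regular orbit on $V$ if $H$ has one on $\prod_i\Omega_i$.

Take $S_1,\dots,S_t$ as the local factors at a site, take the weighting given by $\delta$, and let each $\omega_i$ be uniform. Note that $\log N\ge w/3$. By Proposition \ref{primprop} and Lemma \ref{control}(i), there is an absolute constant $\kappa$ for which the following hold.
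\begin{itemize}
\item Every $T\in\mathcal T$ is $\kappa$-controlled.
\item Given $\sigma$, conditions (C1)--(C3) hold with $\Lambda=\frac13\log N$ if $N$ is large.
\item Given $\sigma$ and $0<\theta<\frac12$, they hold with $\Lambda=(1-\theta)\log N$ if $w$ is large.
\end{itemize}

Now assume that $|G|^c\le|V|$, and take $\epsilon=\frac12$ and $\Lambda=\frac13\log N$. By Lemma \ref{control}(ii) and \eqref{sums}, the prices at a site sum to at most $Cc^{-1}\log|W|\le2Cc^{-1}\log N$. So (C4) holds for large $c$. Hence $G$ has a regular orbit if $|W|$ exceeds an absolute constant. If $|W|$ is bounded, then Theorem \ref{many} applies for large $c$, whatever the value of $w$.

It remains to treat $w=1$ with $Q$ large. Identify $V$ with $F^n$. The stabiliser of $(1,\dots,1)$ lies in $\Aut(F)\wr\Sym_n$. The group $\Aut(F)$ has at least $Q/(2\log_2Q)\ge48Q^{1/c}$ regular orbits on $F$. Use these orbits as the colours in Proposition \ref{known}(iv), applied to the action of $G$ on the summands. A vector whose entries lie in the prescribed orbits then forms a base together with $(1,\dots,1)$. So $b(G)\le2$, and Theorem \ref{uniform} is proved. \qed

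\section{Proof of Theorem \ref{main}: the sharp exponent}\label{pfmain}

We keep the notation of Section \ref{pfuniform}. The prices from Lemma \ref{control} are negligible except for certain alternating and classical factors, and for these we find better ones.

Let $T$ be $\Alt_m$, or a simple classical group whose natural module $U$ has dimension $m$, where $m$ is large. We regard odd-dimensional orthogonal groups in characteristic $2$ as symplectic. For $\varphi\in\Aut(T)$, define $\|\varphi\|=|\supp\varphi|/(2m)$ in the alternating case. In the classical case, let $\|\varphi\|=\delta(y)$ if $\varphi$ is induced by $y\in\GL(U)$, and $\|\varphi\|=\frac12$ otherwise.

\begin{lemma}\label{count}
For fixed $\theta>0$, we have $\sum_{1\ne\varphi\in\Aut(T)}|T|^{-(2+2\theta)\|\varphi\|}\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The values of $\|\varphi\|$ are multiples of $1/(2m)$, and $|T|^{1/m}\to\infty$. So it suffices to show that at most $|T|^{(2+\theta)v}$ automorphisms have $\|\varphi\|=v$. For $\Alt_m$, their number is at most $m^{2mv}$, as required. For $v=\frac12$, use the bound on $|\Aut(T)|$.

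Now let $T$ be classical and $v=s/m<\frac12$. The eigenvalue of $y$ with the largest eigenspace is unique, so it lies in the field of $U$, and we may scale it to be $1$. For linear $T$ there are at most $|U|^{2s}$ choices for $y-1$, while $|T|=|U|^{(1-o(1))m}$. In the other cases, $y$ is a similarity fixing pointwise a subspace of dimension greater than $m/2$, and so is an isometry. It is determined by $U_0=[U,y]$ and an isomorphism $U/U_0^\perp\to U_0$. This gives at most $|U|^s$ choices, while $|T|=|U|^{(1/2+o(1))m}$.
\end{proof}

\begin{lemma}\label{big}
Let $\theta>0$, and let $w$ be sufficiently large. In the notation of Section \ref{prim}, suppose that $S=S_j$ satisfies $\log|S|\ge w^{4/5}\log Q$. Then $S$ is alternating or classical, with $m\to\infty$ as $w\to\infty$, and the following hold for $x\in L$.
\begin{enumerate}
\item If $x$ induces the automorphism $\varphi$ of $S$, then $\delta(x)\ge(1-\theta)\|\varphi\|$.
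\item If $S^x\ne S$, then $\delta(x)\ge(1-\theta)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be $M_j$ extended to the algebraic closure, so $\dim M\le w$. By the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}, $S$ is not of Lie type in cross characteristic. If $S=\Alt_m$ then $w<m^{4/3}$, and $M$ is the fully deleted permutation module \cite[\S5.3]{KL}.

Otherwise $S$ is of Lie type in the characteristic of $F$, of rank $l$ over a field of size $q_1$. By \cite[5.4.6, 5.4.7]{KL}, $\log q_1=O(\log w\log Q)$. As $\log|S|=O(l^2\log q_1)$, we obtain $w<l^{8/3}$. Hence $S$ is classical of large rank. We apply Steinberg's tensor product theorem, together with L\"ubeck's list of the restricted modules of dimension at most $l^3/8$ \cite[Theorem 5.1]{Lub}. They show that $M$ is the unique non-trivial composition factor of one of the modules
\[
X=U_1,\quad\textstyle\bigwedge^2U_1,\quad S^2U_1,\quad U_1\otimes U_2,
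\]
and that $\dim M\ge\dim X-2$. Here the $U_i$ are field twists of the natural module or its dual.

We may assume that $x$ is linear. Since $\dim M\ge m-2$, part (ii) follows from Lemma \ref{tensor}. For (i), the same lemma reduces us to the map that $x$ induces on $M$, which is determined by $\varphi$ up to a scalar.

Let $S=\Alt_m$ and $k=|\supp\varphi|$. On the permutation module, $\varphi-1$ has rank at least $k/2$, and $\varphi-\lambda$ has rank at least $m/2$ for $\lambda\ne1$. Passing to $M$ lowers these ranks by at most $2$. If $k\le m-2$, then $M$ contains the permutation module on $\supp\varphi$, so $\varphi-1$ still has rank at least $k/2$. This proves (i) for $\Alt_m$.

Let $S$ be classical. If $\varphi$ is not induced by $\GL(U)$, then it preserves the isomorphism type of $M$ but not that of $U_1$. Comparing highest weights, we see that $X=U_1\otimes U_2$ and that $\varphi$ interchanges the factors. Lemma \ref{tensor}(ii) then gives the result.

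So let $\varphi\ne1$ be induced by $y\in\GL(U)$, and put $s=\min\{\nu(y),\lfloor m/2\rfloor\}$. The case $X=U_1$ is clear. On $U_1\otimes U_2$ we have $\nu\ge sm$, by Lemma \ref{tensor}(i).

For the two squares, we choose a $y$-invariant complete flag $(Y_k)$ in $U_1$ with $\nu(y|_{Y_k})\ge\min\{s,\lfloor k/2\rfloor\}$, working downwards. If $Y_k$ has an eigenspace of dimension greater than $k/2$, then that eigenvalue has a Jordan block of size $1$, and deleting this block leaves $\nu$ unchanged. Otherwise any invariant hyperplane of $Y_k$ will do. Both squares have a filtration whose quotients include $Y_1,\dots,Y_{m-1}$, with $y$ acting on each up to a scalar. So on $X$ we have
\[
\nu\ge\sum_{k<m}\min\{s,\lfloor k/2\rfloor\}=s(m-s-1)\ge s(m/2-1).
\]
Passing to $M$ lowers $\nu$ by at most $2$, and (i) follows in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\epsilon<\frac12$. Put $\theta=\epsilon/10$ and $\Lambda=(1-\theta)\log N$. Let $\sigma$ be given by Proposition \ref{criterion}, with $\kappa$ as in Section \ref{pfuniform} and $\theta$ in place of $\epsilon$. It remains to find, for large $w$, $\sigma$-prices whose sum at each site is at most $(1-\theta)\Lambda$.

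Call $T\in\mathcal T$ \emph{small} if $\log|T|\le w^{4/5}|J_T|^{2/3}\log Q$. We give small factors the prices from Lemma \ref{control}(ii). Since $t\le\log_2w$, \eqref{sums} shows that their sum at a site is
\[
O(w^{4/5}\log w\log Q)=o(\Lambda).
\]

Suppose that $T$ is not small. Then $|T|\to\infty$ with $w$, and $|J_T|<(\log|T|)^{3/2}$. Set $\|\varphi\|=\frac12$ for isomorphisms $\varphi\colon T\to T'\ne T$. We claim that $T$ is alternating or classical with $m$ large, and that for all $\varphi$,
\begin{equation}\label{sharp}
u(\varphi)\ge(1-\theta)\|\varphi\||J_T|.
\end{equation}

First consider a site $i\in J_T$ with $T_i=T$. By Lemma \ref{govlem}(iii), $T$ is identified with a local factor $S$ at $i$, and Lemma \ref{big} applies to $S$. As $|J_T|<|S|$, Lemma \ref{govlem}(ii) shows that $T$ is the only governor of $S$. So an element of $H_i$ inducing $\varphi$ acts on $S$ as $\varphi$ if $T'=T$, and moves $S$ otherwise. In both cases $u_i(\varphi)\ge(1-\theta)\|\varphi\|$.

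Next consider a site $i\in J_T$ with $T_i\ne T$. Then $|T:T_i|\le|J_T|<(\log|T|)^{3/2}$. The Landazuri--Seitz bounds, applied to the complex permutation module, exclude groups of Lie type. So $T=\Alt_m$, and $T_i$ is a point stabiliser by \cite[Theorem 5.2A]{DM}. Let $O$ be the orbit of $i$ under the preimage of $T$ in the relevant term of the chief series. As $j$ runs over $O$, the group $T_j$ runs uniformly over the $m$ point stabilisers, while $T'_j$ is constant if $T'\ne T$. An element inducing $\varphi$ can fix $j$ only if $T_j^\varphi=T'_j$. This fails for a proportion $2\|\varphi\|$ of $O$ if $T'=T$, and for a proportion at least $1-1/m$ otherwise. At these sites $u_j(\varphi)=\frac12$, and \eqref{sharp} follows.

We have $(2+5\theta)(1-\theta)\ge2+2\theta$. So \eqref{sharp}, Lemma \ref{count} and the bound on $|\Aut(T)|$ show that
\[
\pi_T=(2+5\theta)\frac{\log|T|}{|J_T|}
\]
is a $\sigma$-price for $T$ when $w$ is large. By \eqref{sums}, the sum of all the prices at a site is at most
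\[
(2+5\theta)\left(\tfrac12-10\theta\right)\log|W|+o(\Lambda)\le(1-17\theta)\log|W|+o(\Lambda).
\]
Since $\log N\ge(1-1/w)\log|W|$, this is less than $(1-\theta)\Lambda$ for large $w$. Proposition \ref{criterion} gives a regular orbit of $H$ on $\prod_i\Omega_i$, and hence one of $G$ on $V$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{BS} T. C. Burness and \'A. Seress, On Pyber's base size conjecture, \emph{Trans. Amer. Math. Soc.} 367 (2015), 5633--5651.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{DHM} H. Duyan, Z. Halasi and A. Mar\'oti, A proof of Pyber's base size conjecture, \emph{Adv. Math.} 331 (2018), 720--747.
\bibitem{FMOW} J. B. Fawcett, J. M\"uller, E. A. O'Brien and R. A. Wilson, Regular orbits of sporadic simple groups, \emph{J. Algebra} 522 (2019), 61--79.
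\bibitem{FOS} J. B. Fawcett, E. A. O'Brien and J. Saxl, Regular orbits of symmetric and alternating groups, \emph{J. Algebra} 458 (2016), 21--52.
\bibitem{GLa} R. M. Guralnick and R. Lawther, Generic stabilizers in actions of simple algebraic groups I: modules and first Grassmannian varieties, \emph{Mem. Amer. Math. Soc.} 300 (2024).
\bibitem{HLM} Z. Halasi, M. W. Liebeck and A. Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, \emph{J. Algebra} 521 (2019), 16--43; arXiv:1802.06972.
\bibitem{Jain} K. Jain, A factor 2 approximation algorithm for the generalized Steiner network problem, \emph{Combinatorica} 21 (2001), 39--60.
\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
\bibitem{KP} C. K\"ohler and H. Pahlings, Regular orbits and the $k(GV)$-problem, in \emph{Groups and Computation III}, de Gruyter, 2001, 209--228.
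\bibitem{Lee1} M. Lee, Regular orbits of quasisimple linear groups I, arXiv:1911.05785.
\bibitem{Lee2} M. Lee, Regular orbits of quasisimple linear groups II, arXiv:2006.14954.
\bibitem{LSa} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \emph{Proc. London Math. Soc.} 63 (1991), 266--314.
\bibitem{LS01} M. W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, \emph{Ann. of Math.} 154 (2001), 383--406.
\bibitem{LS02} M. W. Liebeck and A. Shalev, Bases of primitive linear groups, \emph{J. Algebra} 252 (2002), 95--113; II, \emph{J. Algebra} 403 (2014), 223--228.
\bibitem{Lub} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.
\bibitem{Mar} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.
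\end{thebibliography}
\end{document}
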